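\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\VP}{\mathcal{VP}}

\title{A Tight Bound for Conflict-Free Chromatic Guarding of\\ Simple Polygons using Vertex Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conflict-free chromatic art gallery problem asks for a set of coloured guards in a polygon, with as few colours as possible, such that every point of the polygon sees some colour exactly once. In 2014, B\"artschi et al.\ showed that $\mathcal{O}(\log n)$ colours suffice for a simple polygon with $n$ vertices if the guards may stand anywhere. For guards restricted to vertices, \c{C}a\u{g}{\i}r{\i}c{\i} et al.\ obtained $\mathcal{O}(\log^2 n)$ colours in 2019, whereas the known lower bound is $\Omega(\log n)$. We close this gap. We give a deterministic polynomial-time algorithm that computes a conflict-free guarding of all interior and boundary points of any simple polygon, using vertex guards and $\mathcal{O}(\log n)$ colours. No general position assumption is made. The algorithm divides the polygon into a hierarchy of weak visibility polygons, and colours each of them by contracting its two shortest path trees simultaneously.
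\end{abstract}

\section{Introduction}

\subsection{The chromatic art gallery problem and its variants}

Let $P$ be a simple polygon with $n$ vertices, regarded as a closed region. Two points of $P$ \emph{see} each other if the segment joining them lies in $P$. The classical art gallery problem seeks few guards that together see all of $P$ \cite{Ghosh,ORourke}. One speaks of \emph{point guards} when their positions are unrestricted, and of \emph{vertex guards} when they must be vertices of $P$.

When guards model radio transmitters or landmarks for a robot, the scarce resource is often the number of frequencies or landmark types. In the chromatic versions of the problem, each guard therefore receives one colour, and only the colours are counted. A coloured guard set is \emph{strong} if it sees all of $P$ and no point sees a colour twice. It is \emph{conflict-free} if every point of $P$ sees exactly one guard of some colour. This paper determines the worst-case number of colours in a conflict-free guarding by vertex guards, up to a constant factor. Each vertex carries at most one guard.

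\subsection{Related upper and lower bounds}

In 2003, Even, Lotker, Ron and Smorodinsky \cite{ELRS} introduced conflict-free colourings as a model of frequency assignment. In 2011, Erickson and LaValle \cite{EL} studied strong guarding and showed that it may need linearly many colours. B\"artschi and Suri \cite{BS} then proposed conflict-free guarding. Using point guards, they obtained $\mathcal{O}(\log n)$ colours for orthogonal and for monotone polygons, and $\mathcal{O}(\log^2 n)$ colours for all simple polygons. In 2014, B\"artschi, Ghosh, Mihal\'ak, Tschager and Widmayer \cite{BGMTW} reduced the latter bound to $\mathcal{O}(\log n)$, again for point guards. Hoffmann et al.\ \cite{HKSVW} proved that no constant number of colours suffices.

In 2019, \c{C}a\u{g}{\i}r{\i}c{\i}, Ghosh, Hlin\v{e}n\'y and Roy \cite{CGHR} considered vertex guards. For funnels, which may require $\Omega(\log n)$ colours, they approximated the optimum up to an additive constant. By decomposing weak visibility polygons into funnels, they obtained $\mathcal{O}(\log^2 n)$ colours for these polygons, and then for all simple polygons. To our knowledge, the gap between $\log n$ and $\log^2 n$ has remained open, even for weak visibility polygons. If only the vertices need to see a unique colour, then $\mathcal{O}(\log^2 n)$ colours also follow from a theorem of Pach and Tardos \cite{PT} on arbitrary graphs.

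\subsection{Our contributions}

We prove that $\mathcal{O}(\log n)$ colours suffice for conflict-free vertex guarding of every simple polygon (Theorem~\ref{main}). Hence the worst-case number of colours is $\Theta(\log n)$.

Our starting point is the scheme that Bhattacharya, Ghosh and Pal \cite{BGP} proposed for minimizing the number of vertex guards. They arrange the polygon into a hierarchy of weak visibility polygons, following Suri \cite{Suri}, and observe that a guard affects only neighbouring members of the hierarchy. Inside one member, they work with the parents of a point in the shortest path trees rooted at the two ends of the base. We use these ideas, but none of the approximation bounds of \cite{BGP}. Window partitions have been used for reusing colours before \cite{BGMTW,CGHR,DKMW}. We modify the hierarchy so that both ends of every base are vertices of $P$.

The main new step is the colouring of one weak visibility polygon. The vertices seen by a point form two subtrees, one in each shortest path tree. In every round, we give a fresh colour to a constant fraction of the remaining vertices and delete them, as in the general method of \cite{ELRS}. Two things are needed for this to work. First, a deletion that simplifies one tree may complicate the other. We identify an invariant that can be maintained in both trees at once. Second, a vertex of one subtree may clash with a vertex of the other. We show that these clashes are contained in a triangle-free capped graph, which is $4$-colourable by a theorem of Davies, Krawczyk, McCarty and Walczak \cite{DKMW}.

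\subsection{Organization of the paper}

Section~\ref{prelim} collects notation and basic facts. Section~\ref{partition} builds the hierarchy, and Section~\ref{traverse} uses it to reduce the problem to a single weak visibility polygon. That case is solved in Section~\ref{local}. Section~\ref{final} derives the upper bound and gives a matching example, and Section~\ref{remarks} lists some remaining questions.

\section{Preliminary definitions and facts}
\label{prelim}

We write $bd(P)$ for the boundary of $P$. A \emph{chord} is a segment in $P$ with both ends on $bd(P)$. It may touch the boundary elsewhere, and it may be a single point. A \emph{diagonal} is a chord that joins two vertices and otherwise lies in the interior. The \emph{weak visibility polygon} $\VP(e)$ of an edge $e$ consists of all points that see some point of $e$.

The Euclidean shortest path from $p$ to $q$ in $P$ is denoted by $SP(p,q)$. It is polygonal, and we say that it \emph{turns} where its direction changes. Each turn is at a reflex vertex, and near this vertex the exterior of $P$ lies within the convex angle formed by the path. We use the following standard facts about simple polygons (see \cite{Ghosh,GHLST,Suri}).

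\begin{description}
\item[(F1)] Shortest paths are unique, and a locally shortest path is shortest. Hence a shortest path meets any segment in $P$ in a connected set.
\item[(F2)] A point that sees both $p$ and $q$ sees all of $SP(p,q)$.
\item[(F3)] Let $s$ be a chord of positive length. Each component of $P\setminus s$ meets $bd(P)$ in one open arc. Its closure is the simple polygon bounded by this arc and by the part of $s$ between the ends of the arc. Visibility and shortest paths between points of this polygon are the same as in $P$.
\item[(F4)] Each component $W$ of $P\setminus\VP(e)$, called a \emph{pocket}, is a component of $P\setminus s$ for some chord $s$ starting at a point $z\in e$. The edge $ww'$ of its closure $\overline W$ on $s$ is called its \emph{window}. The points $z,w,w'$ are distinct, and we name them so that they occur on $s$ in this order. The angles of $\overline W$ at $w$ and $w'$ are less than $\pi$.
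\end{description}

The next lemma expresses that a turn of a shortest path hides an entire arc of the boundary.

\begin{lemma}\label{block}
Suppose that $SP(q,p)$ turns at $w$, and consider any chord containing $p$. Then some end $t\ne w$ of this chord is joined to $w$ by a boundary arc on which $q$ sees no point except possibly $w$.
\end{lemma}

\begin{proof}
Prolong the link by which the path arrives at $w$ as far as possible within $P$, and let $s$ be the prolongation, starting at $w$. By (F1), the path meets $s$ only at $w$. Near $w$, the set $P\setminus s$ consists of two sectors, each containing an initial piece of one edge at $w$. The path arrives through one sector and leaves through the other. By (F3), these sectors belong to different components of $P\setminus s$. So the component $C$ containing $p$ does not contain $q$, and its boundary arc has $w$ as an end.

For $x\in s$, the path $SP(q,w)$ followed by $wx$ is locally shortest, and so it equals $SP(q,x)$. If $q$ saw a point $r\in C$, the segment $qr$ would meet $s$ and would therefore contain the link arriving at $w$. Then $r\in s$, a contradiction. Thus $q$ sees no point of $C$.

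The given chord meets $s$ in a convex set that avoids $p$. Hence the part of the chord from $p$ to one of its ends $t$ lies in $C$, and $t$ is on the boundary arc of $C$.
\end{proof}

\section{Partitioning a simple polygon along diagonals and windows}
\label{partition}

An end of a window need not be a vertex of $P$, in which case it cannot carry a guard. So, before computing the next level of weak visibility polygons, we advance from each window to a chain of diagonals behind it.

A \emph{room} is a pair $(Q,e)$ in which either $Q=P$ and $e$ is an edge of $P$, or $e$ is a diagonal of $P$ and $Q$ is one of the two subpolygons that it bounds. We call $e$ the \emph{base}. The weak visibility polygon $\VP_Q(e)$ and the pockets of a room are taken within $Q$.

Consider a pocket $W$ of a room, with window $ww'$. Let $x,w,w',x'$ be consecutive vertices of $\overline W$, where $x=x'$ is allowed. We call $SP(x,x')$ the \emph{spine} of $W$. The vertices of $\overline W$ that lie on it, whether or not it turns there, are the \emph{spine vertices}. They are vertices of $P$. Since the angles at $w$ and $w'$ are less than $\pi$, the spine meets the chain $xww'x'$ only at $x$ and $x'$. The spine and this chain therefore bound a simple polygon, the \emph{porch} of $W$.

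Two consecutive spine vertices are joined by an edge or by a diagonal of $P$. Each such diagonal is the base of a room on the side away from the porch. These are the \emph{rooms of $W$}. They lie in $W$, and two of them share at most a spine vertex. Their pockets are the \emph{children} of $W$. The \emph{region} $R(W)$ is what remains of $W$ after its children are removed. It consists of the porch without the window, together with the sets $\VP_Q(e)$ for the rooms $(Q,e)$ of $W$.

To start the process, we treat $P$ itself as the root. Its spine is an arbitrary edge $e$, its only room is $(P,e)$, and it has no porch. Thus $R(P)=\VP(e)$. The regions are pairwise disjoint, and each contains its spine vertices. So the process stops after producing at most $n$ regions, and they partition $P$. The bases do not cross, so there are at most $n$ rooms. Each base joins two vertices of $P$, so the sizes of the coordinates do not grow from level to level. The hierarchy can therefore be computed in polynomial time with the algorithms of \cite{GHLST}.

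Within a region, the spine shields the rooms from one another.

\begin{lemma}\label{spine}
Let $p\in R(W)$. The spine vertices of $W$ that $p$ sees are consecutive along the spine. If $p$ sees none of them, then $p$ lies in a room $(Q,e)$ of $W$, sees a point in the relative interior of $e$, and sees no point of any other room of $W$.
\end{lemma}

\begin{proof}
The first statement follows from (F2). Suppose that $p$ sees no spine vertex. Every triangle in a triangulation of the porch has a spine vertex as a corner, so $p$ is not in the porch. Hence $p\in\VP_Q(e)$ for a room $(Q,e)$ of $W$. The ends of $e$ are spine vertices, so $p$ sees a point in the relative interior of $e$.

A segment in $P$ from $p$ to a point of another room $(Q',e')$ meets both $e$ and $e'$. By (F1), it contains a part of the spine joining these two bases. It therefore contains a spine vertex, which is impossible.
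\end{proof}

\section{Assigning palettes along the hierarchy}
\label{traverse}

For a room $(Q,uv)$, let $\Gamma$ be the boundary path of $Q$ from $u$ to $v$ other than the base. We order $\Gamma$ from $u$ to $v$ by $<$. A pocket of this room with window $ww'$, named as in (F4), is \emph{forward} if $w<w'$, and \emph{backward} otherwise.

\begin{lemma}\label{siblings}
Points in different forward pockets of a room do not see each other. The same holds for backward pockets.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider forward pockets $W_1$ and $W_2$, where the boundary arc of $W_1$ comes first. Let $s,z,w,w'$ be as in (F4) for $W_2$. Choose $q_i\in W_i\cap\Gamma$. Then $u<q_1<w<q_2<v$, so every path in $Q$ from $q_1$ to $q_2$ meets the chord $zw$.

Suppose that $p_1\in W_1$ sees $p_2\in W_2$. Join $q_i$ to $p_i$ within $W_i$. These two paths avoid $zw$, which lies in $\VP_Q(uv)$. The segment $p_1p_2$ meets the window $ww'$. It does not lie on the line of $s$, since otherwise $z$ would see $p_2$. So it meets this line in a single point, which is on the window.

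If this point is not $w$, we have a path from $q_1$ to $q_2$ avoiding $zw$. If it is $w$, replace a short piece of $p_1p_2$ around $w$ by the half-circle that crosses the window. This half-circle lies in $Q$: on one side of $s$ it runs in $W_2$, and on the other side there is no exterior point near $w$. Again we have a path avoiding $zw$, a contradiction.
\end{proof}

We traverse the hierarchy from the root and give every member a label in $\mathbb Z_3$. The root gets $0$. If $W$ has label $c$, its forward children get $c+1$ and its backward children get $c+2$. The region $R(W)$ takes the label of $W$.

\begin{lemma}\label{labels}
Points in different regions with the same label do not see each other.
\end{lemma}

\begin{proof}
A point in a pocket of a room sees nothing outside that room, because a segment leaving the room meets its base.

Let $p\in R(W_1)$ see $q\in R(W_2)$, where $W_1\neq W_2$, and let $W$ be the lowest common ancestor of $W_1$ and $W_2$. Suppose that $W_1$ is a proper descendant of a child $W'$ of $W$. Then $p$ lies in a pocket of a room of $W'$, while $q\notin W'$. This contradicts the observation above. Hence each of $W_1,W_2$ is either $W$ or a child of $W$.

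If one of them is $W$, the labels differ. Otherwise, the same observation shows that they are pockets of the same room. By Lemma~\ref{siblings}, one is forward and the other is backward, so the labels differ again.
\end{proof}

A point of a room is \emph{exposed} if it sees a point in the relative interior of the base. A \emph{local colouring} of a room colours its exposed vertices so that every exposed point sees some colour exactly once.

Each label gets its own palette, which consists of \emph{spine colours} and separate \emph{room colours}. Algorithm~\ref{global} combines local colourings into a guarding of $P$.

\begin{algorithm}[H]
\caption{Computing a conflict-free vertex guarding of $P$}
\label{global}
\begin{algorithmic}[1]
\State Compute the hierarchy and its labels
\For{each member $W$ of the hierarchy, using the palette of its label}
\State Compute a local colouring of each room of $W$ with the room colours
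\State Recolour the $j$th spine vertex with spine colour $\max\{i:2^i\text{ divides }j\}$, for $j=1,2,\dots$
\EndFor
\State \Return the coloured vertices
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{reduction}
If each local colouring uses at most $k$ colours, then Algorithm~\ref{global} returns a conflict-free vertex guarding of $P$ with at most $3(k+\lfloor\log_2 n\rfloor+1)$ colours.
\end{theorem}

\begin{proof}
All vertices coloured for $W$ lie in $R(W)$, and the rooms of $W$ share only spine vertices. So each vertex ends up with at most one colour.

Let $p\in R(W)$. By Lemma~\ref{labels}, every guard with a colour from the palette of $W$ that $p$ sees lies in $R(W)$. Suppose that $p$ sees some spine vertices of $W$. By Lemma~\ref{spine}, their indices form an interval of integers. Between two odd multiples of $2^i$ there is a multiple of $2^{i+1}$, so the highest spine colour among them occurs once.

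Otherwise, by Lemma~\ref{spine}, $p$ is an exposed point of one room and sees no other room of $W$. It also sees no recoloured vertex of its own room. Hence the colour that is unique for $p$ in the local colouring remains unique.
\end{proof}

\section{Colouring vertex guards in a weak visibility polygon}
\label{local}

Throughout this section we fix a room $(Q,uv)$, with its ordered boundary path $\Gamma$. Chords and shortest paths are taken in $Q$. The exposed vertices are called \emph{nodes}; they include $u$ and $v$. Every statement has a \emph{mirror image}, obtained by exchanging $u$ and $v$ and reversing the order.

\subsection{The two shortest path trees}

For an exposed point $p$, let $\alpha(p)$ and $\beta(p)$ be the first and the last point of $\Gamma$ seen by $p$.

\begin{lemma}\label{first}
Let $p$ be exposed. For every $y\in\Gamma$ with $y<\alpha(p)$, the first turn of $SP(p,y)$ is at $\alpha(p)$. Moreover, $\alpha(p)$ is a node.
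\end{lemma}

\begin{proof}
Let $z$ be a point in the relative interior of $uv$ that $p$ sees. Since $p$ does not see $y$, the path has a first turn $w$. This vertex is visible from $p$, so $y<\alpha(p)\le w$. Apply Lemma~\ref{block} to the one-point chord $y$. On one of the two boundary arcs between $w$ and $y$, the point $p$ sees only $w$. This arc avoids $z$, so it is the part of $\Gamma$ from $y$ to $w$. It contains $\alpha(p)$, and therefore $\alpha(p)=w$.

If $\alpha(p)\ne u$, taking $y=u$ shows that $\alpha(p)$ is a vertex on $SP(p,u)$. As $z$ sees $p$ and $u$, it sees $\alpha(p)$ by (F2).
\end{proof}

A node $x\ne u$ sees the edge preceding it, so $\alpha(x)<x$. Making $\alpha(x)$ the parent of $x$ defines a tree $T_u$ on the nodes, with root $u$. By Lemma~\ref{first}, it is the shortest path tree from $u$. Likewise, $\beta$ defines a tree $T_v$ with root $v$. Let $D_u(x)$ and $D_v(x)$ be the sets of descendants of $x$ in the two trees, including $x$ itself.

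\begin{lemma}\label{trap}
Let $p$ be exposed, and let $x$ be a node with $\alpha(x)<\alpha(p)<x$. Then every chord containing $p$ has an end $t\in\Gamma$ with $\alpha(x)<t<x$.
\end{lemma}

\begin{proof}
Put $y=\alpha(x)$. By Lemma~\ref{first}, $SP(y,p)$ turns at $\alpha(p)$. By Lemma~\ref{block}, an end $t$ of the chord is joined to $\alpha(p)$ by an arc on which $y$ sees no point except possibly $\alpha(p)$. Since $y$ sees both itself and $x$, this arc lies strictly between $y$ and $x$.
\end{proof}

Every exposed point lies on a chord $zm$ with $z$ in the relative interior of $uv$ and $m\in\Gamma$. We call it a \emph{sight chord} of the point. The following lemma and its mirror image contain all the geometry needed in the rest of this section.

\begin{lemma}\label{structure}
Let $p$ be an exposed point with sight chord $zm$, and let $b$ be a node.
\begin{enumerate}
\item[(a)] If $\alpha(p)\le b\le m$, then $b\in D_u(\alpha(p))$.
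\item[(b)] If $p$ sees $b$ and $b\notin D_u(\alpha(p))$, then $\alpha(b)<\alpha(p)$.
\item[(c)] If $p$ sees $b$ and $b\in D_u(\alpha(p))\setminus\{\alpha(p)\}$, then $p$ sees $\alpha(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b\ge\alpha(p)$ and $b\notin D_u(\alpha(p))$. The path in $T_u$ from $b$ to $u$ is decreasing and skips $\alpha(p)$. So it contains a node $x$ with $\alpha(x)<\alpha(p)<x\le b$.

If $b\le m$, then neither end of $zm$ lies on $\Gamma$ strictly between $\alpha(x)$ and $x$. This contradicts Lemma~\ref{trap} and proves (a).

If $p$ sees $b$, apply Lemma~\ref{trap} to a chord containing $p$ and $b$. It shows that $b$ sees a point $t<x$, so $\alpha(b)<x$. Every proper ancestor of $b$ is at most $\alpha(b)$. Hence $x=b$, which proves (b).

In (c), we have $\alpha(b)\ge\alpha(p)$, and the case of equality is trivial. If $\alpha(b)>\alpha(p)$, then $\alpha(b)$ lies on $SP(b,\alpha(p))$ by Lemma~\ref{first}. Since $p$ sees both ends of this path, (F2) applies.
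\end{proof}

Applying (a) with $p=m=b$ shows that all nodes from $\alpha(b)$ to $b$ are descendants of $\alpha(b)$. Repeating this along a path of $T_u$ gives the following.

\begin{corollary}\label{interval}
Each set $D_u(x)$ consists of consecutive nodes and begins at $x$. Each set $D_v(x)$ consists of consecutive nodes and ends at $x$.
\end{corollary}

\subsection{Selection of candidate vertices}

The algorithm maintains a set $S$ of uncoloured nodes, which always contains $u$ and $v$. We state the next definitions for $T_u$, and use their mirror images for $T_v$.

The \emph{$S$-parent} of $x\in S\setminus\{u\}$ is its nearest proper ancestor in $S$, and $x$ is an \emph{$S$-child} of that ancestor. The \emph{head} $h_u(x)$ is the node just below the $S$-parent on the tree path to $x$. Thus $x$ is the only member of $S$ on the path from $h_u(x)$ to $x$. Distinct members of $S$ with the same head are \emph{twins}. Twins have the same $S$-parent.

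We say that $S$ is \emph{balanced} if, in each of the two trees, at most three members of $S$ share a head. The set of all nodes is balanced, since each non-root node is then its own head.

Let $d(x)$ be the number of $S$-children of $x$ in $T_u$. A node $x\in S\setminus\{u,v\}$ is \emph{safe in $T_u$} if $d(x)\le1$, or if $d(x)=2$ and its $S$-parent $y$ has $d(y)\le2$. It is \emph{safe} if it is safe in both trees. The purpose of the second alternative is to keep the unsafe fraction in each tree bounded away from one half.

\begin{lemma}\label{safe}
At least $|S|/9-2$ nodes are safe.
\end{lemma}

\begin{proof}
Consider $T_u$, and let $M$ be the sum of $d(x)$ over all $x\in S$ with $d(x)\ge3$. There are at most $M/3$ such nodes. Let $k$ be the number of other nodes of $S\setminus\{u,v\}$ that are unsafe in $T_u$. Each of these has two $S$-children, and is itself an $S$-child of a node with $d\ge3$. So $M+2k\le|S|$ and $k\le M$. The number of unsafe nodes in $T_u$ is therefore at most
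\[
\frac M3+k=\frac49(M+2k)+\frac19(k-M)\le\frac49|S|.
\]
The same bound holds for $T_v$. This leaves at least $|S|-2-\frac89|S|$ safe nodes.
\end{proof}

Two members of $S$ are \emph{related} if, in at least one of the trees, they are twins or one is the $S$-parent of the other. A \emph{candidate set} is a set of pairwise unrelated safe nodes.

\begin{lemma}\label{candidates}
If $S$ is balanced and $|S|>36$, then a candidate set of size at least $|S|/198$ can be found greedily.
\end{lemma}

\begin{proof}
By Lemma~\ref{safe}, at least $|S|/18$ nodes are safe. In each tree, a safe node has one $S$-parent, at most two $S$-children and at most two twins. So it is related to at most ten nodes, and any maximal candidate set contains at least one eleventh of the safe nodes.
\end{proof}

\begin{lemma}\label{balanced}
If $S$ is balanced and $I$ is a candidate set, then $S\setminus I$ is balanced.
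\end{lemma}

\begin{proof}
Consider $T_u$, and group the members of $S\setminus\{u\}$ by their heads. The head of a surviving node changes only if its $S$-parent $x$ is in $I$. In that case the $S$-parent of $x$ survives, so the new head is $h_u(x)$. Hence a group gains members only if it contains some $x\in I$. This $x$ is unique, and the group loses $x$ and gains its $d(x)$ $S$-children.

If $d(x)\le1$, the group does not grow. If $d(x)=2$, then the $S$-parent of $x$ has at most two $S$-children. So the group had at most two members, and now has at most three. The argument for $T_v$ is the same.
\end{proof}

\subsection{Conflicts between the two trees}

Fix $S$ and a candidate set $C$. For $x\in C$, put
\[
J_u(x)=D_u(h_u(x)),\qquad J_v(x)=D_v(h_v(x)).
\]
By Corollary~\ref{interval}, each of these sets consists of consecutive nodes. Both contain $x$.

\begin{lemma}\label{reach}
Let $a,b\in C$ with $a<b$.
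\begin{enumerate}
\item[(a)] If $b\in J_u(a)$, then $J_u(b)\subseteq J_u(a)$.
\item[(b)] If $\alpha(b)\le a$, then $b\notin J_u(a)$. If $\beta(a)\ge b$, then $a\notin J_v(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parent of $h_u(a)$ is in $S$. So, if $b$ descends from $h_u(a)$, then so does $h_u(b)$. This proves (a).

For (b), suppose that $\alpha(b)\le a$ and $b\in J_u(a)$. Since $h_u(a)\le a<b$, the node $b$ is a proper descendant of $h_u(a)$, and so $\alpha(b)\in J_u(a)$. By Corollary~\ref{interval}, $a\in D_u(\alpha(b))$. Hence $\alpha(b)$ lies on the path from $h_u(a)$ to $a$. If $\alpha(b)=a$, then $a$ is the $S$-parent of $b$. Otherwise $h_u(b)=h_u(a)$. In both cases $a$ and $b$ are related, a contradiction. The second statement is the mirror image of the first.
\end{proof}

We define the \emph{conflict graph} $H$ on $C$ by joining $a<b$ when both of the following conditions hold.
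\begin{description}
\item[(H1)] $\alpha(b)\le a$ and $\beta(a)\ge b$.
\item[(H2)] Every node $x$ with $a\le x\le b$ belongs to $J_u(a)\cup J_v(b)$.
\end{description}
The next lemma shows that an independent set of $H$ may receive a common colour.

\begin{lemma}\label{unique}
Let $I$ be an independent set of $H$. An exposed point that sees no node of $S\setminus I$ sees at most one node of $I$.
\end{lemma}

\begin{proof}
Let $p$ be such a point, with sight chord $zm$. Let $A$ and $B$ be the sets of nodes seen by $p$ in $D_u(\alpha(p))$ and in $D_v(\beta(p))$ respectively. By Lemma~\ref{structure}(a) and its mirror image, a visible node $x$ lies in $A$ if $x\le m$, and in $B$ if $x\ge m$. By Lemma~\ref{structure}(c), $A$ is a connected subtree of $T_u$ with root $\alpha(p)$. Likewise, $B$ is a connected subtree of $T_v$ with root $\beta(p)$.

Suppose that $A$ contains two members of $S$. Choose two with no further member of $S$ on the tree path between them. If one is an ancestor of the other, it is the $S$-parent of the other. If not, their lowest common ancestor is outside $S$, and they are twins. But both are visible from $p$, so they belong to $I$ and are unrelated. Hence $|A\cap S|\le1$, and similarly $|B\cap S|\le1$.

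Now suppose that $p$ sees two nodes of $I$. They must be a node $a\in A\setminus B$ and a node $b\in B\setminus A$, so $a<m<b$. Lemma~\ref{structure}(b) gives $\alpha(b)<\alpha(p)\le a$, and its mirror image gives $\beta(a)>\beta(p)\ge b$. Thus (H1) holds.

The path in $T_u$ from $a$ up to $\alpha(p)$ lies in $A$, so it contains no member of $S$ other than $a$. Therefore $D_u(\alpha(p))\subseteq J_u(a)$. By Lemma~\ref{structure}(a), $J_u(a)$ contains all nodes from $a$ to $m$. Symmetrically, $J_v(b)$ contains all nodes from $m$ to $b$. Thus (H2) holds, and $ab$ is an edge of $H$. This contradicts the independence of $I$.
\end{proof}

It remains to find a large independent set. A graph with linearly ordered vertices is \emph{capped} if, whenever $a<b<c<d$ and both $ac$ and $bd$ are edges, $ad$ is an edge too. We use the following published result in the case $\omega\le2$.

\begin{theorem}[Davies, Krawczyk, McCarty and Walczak \cite{DKMW}]\label{dkmw}
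A capped graph with clique number $\omega$ has a proper colouring with at most $4^{\omega-1}$ colours. Given the ordered graph, such a colouring can be computed in polynomial time.
\end{theorem}

\begin{lemma}\label{capped}
The graph $H$ is triangle-free and capped.
\end{lemma}

\begin{proof}
Suppose that $a<b<c$ form a triangle. By (H1) for $ab$ and $bc$, Lemma~\ref{reach}(b) gives $b\notin J_u(a)$ and $b\notin J_v(c)$. This contradicts (H2) for $ac$.

Now let $a<b<c<d$, where $ac$ and $bd$ are edges. Since $\alpha(d)\le b<c<d$, Corollary~\ref{interval} shows that $c$ is a proper descendant of $\alpha(d)$ in $T_u$. Hence $\alpha(d)\le\alpha(c)\le a$. Symmetrically, $\beta(a)\ge\beta(b)\ge d$. So (H1) holds for $ad$.

Since $\beta(b)\ge d>c$, Lemma~\ref{reach}(b) gives $b\notin J_v(c)$. By (H2) for $ac$, we get $b\in J_u(a)$. So $J_u(a)$ contains all nodes from $a$ to $b$, and it contains $J_u(b)$ by Lemma~\ref{reach}(a). By (H2) for $bd$, all nodes from $b$ to $d$ lie in $J_u(b)\cup J_v(d)\subseteq J_u(a)\cup J_v(d)$. Hence (H2) holds for $ad$.
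\end{proof}

\subsection{Assignment of colours}

Algorithm~\ref{localalg} repeats the selection above until few nodes remain.

\begin{algorithm}[H]
\caption{Computing a local colouring of a room $(Q,uv)$}
\label{localalg}
\begin{algorithmic}[1]
\State Compute the nodes and the trees $T_u$ and $T_v$
\State $S\gets$ the set of all nodes, $t\gets0$
\While{$|S|>36$}
\State $t\gets t+1$
\State Compute a maximal candidate set $C$ and its conflict graph $H$
\State $I\gets$ a largest class in a proper $4$-colouring of $H$ \Comment{Theorem~\ref{dkmw}, Lemma~\ref{capped}}
\State Give colour $t$ to all nodes of $I$
\State $S\gets S\setminus I$
\EndWhile
\State Give the nodes of $S$ the distinct colours $t+1,\dots,t+|S|$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{localthm}
For a room with at most $n$ vertices, Algorithm~\ref{localalg} computes a local colouring with at most $792\ln n+36$ colours in polynomial time.
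\end{theorem}

\begin{proof}
By Lemma~\ref{balanced}, $S$ is balanced in every round. By Lemma~\ref{candidates}, each round removes at least $|S|/792$ nodes. So round $t$ takes place only if $n\exp(-(t-1)/792)>36$, and there are at most $792\ln n$ rounds. Every step takes polynomial time.

An exposed point $p$ sees at least one node, namely $\alpha(p)$. Consider the highest colour that it sees. If this colour was assigned in the last line, it belongs to only one node. Otherwise, let $S$ and $I$ be the sets in the round that assigned it. All nodes of $S\setminus I$ receive higher colours, so $p$ sees none of them. By Lemma~\ref{unique}, $p$ sees exactly one node of $I$.
\end{proof}

\section{Final results}
\label{final}

Using Algorithm~\ref{localalg} for every room in Algorithm~\ref{global}, we obtain our main result from Theorems~\ref{reduction} and~\ref{localthm}.

\begin{theorem}\label{main}
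Every simple polygon with $n$ vertices has a conflict-free guarding of all its interior and boundary points by vertex guards with at most
\[
3\,(792\ln n+\log_2 n+37)=\mathcal{O}(\log n)
\]
colours. Such a guarding can be computed in deterministic polynomial time.
\end{theorem}

Giving one additional colour to all vertices without a guard yields a statement about visibility graphs.

\begin{corollary}
The vertices of the visibility graph of a simple $n$-gon can be coloured with $\mathcal{O}(\log n)$ colours so that every closed neighbourhood contains some colour exactly once.
\end{corollary}

A logarithmic lower bound is already known for funnels \cite{CGHR}. For completeness, we verify it on an explicit polygon of a similar shape. Let $m\ge1$ and $M=4m$. For $0\le k\le m$, call the pair of points $(k,\pm M^k)$ the $k$th \emph{column}. Let $P_m$ be the union of the $m$ trapezoids spanned by consecutive columns. It is a simple polygon with $2(m+1)$ vertices.

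\begin{lemma}\label{columns}
For $0\le i<j\le m$, some point of $P_m$ sees exactly the vertices in columns $i,\dots,j$.
\end{lemma}

\begin{proof}
Put $y_0=M^{i+1}/2$ and $p=(j-\frac12,y_0)$. This point lies in the trapezoid spanned by columns $j-1$ and $j$, so it sees both of them. Consider the segment from $p$ to a vertex in another column $k$.

If $i\le k<j-1$, the segment satisfies $|y|\le M^{k+1}$ throughout. So its part with $x\ge k+1$ lies in $P_m$, and its remaining part lies in one trapezoid.

If $k<i$, then at $x=k+1$ the segment has
\[
y\ge y_0/m-M^k\ge 2M^{k+1}-M^k>M^{k+1}.
\]
If $k>j$, then at $x=j$ it has
\[
|y|\ge M^k/(2m)-y_0\ge 2M^j-M^j/2>M^j.
\]
In these last two cases, the segment leaves $P_m$.
\end{proof}

In any conflict-free vertex guarding of $P_m$, a block of $2^t$ consecutive columns, $t\ge1$, carries at least $t$ colours. Indeed, by Lemma~\ref{columns}, some colour occurs exactly once in the block. This settles $t=1$. For $t>1$, that colour is missing from one half of the block, and this half carries at least $t-1$ colours by induction. So $P_m$ needs at least $\lfloor\log_2(m+1)\rfloor$ colours. Together with Theorem~\ref{main}, this proves the following.

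\begin{theorem}
The number of colours needed in the worst case for conflict-free vertex guarding of simple polygons with at most $n$ vertices is $\Theta(\log n)$.
\end{theorem}

\section{Concluding remarks}
\label{remarks}

The logarithmic upper bound known for point guards thus holds for vertex guards as well, and for vertex guards it is optimal. We have made no attempt to reduce the constant in Theorem~\ref{main}, and it is far from the constant in the lower bound. Our result concerns the worst case. It would be interesting to know whether the optimal number of colours for a given polygon can be approximated within a constant factor. Finally, both the hierarchy and fact (F2) depend on the absence of holes, so polygons with holes call for a different argument.

\end{document}
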